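\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Nonlocal Super Integrable Equations:\\ New Reductions, Global Solutions\\ and Long Time Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the reductions of Ablowitz--Musslimani type of the super AKNS system. They give eight nonlocal super NLS and seven nonlocal super mKdV equations, of which three of each were known. For the dispersive ones we solve the initial value problem with soliton-free data over any finitely generated Grassmann algebra. Our main result is an explicit long time formula, uniform in space, for the bosonic and fermionic fields of the super NLS system and its reductions.
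\end{abstract}

\section{Introduction}

Many nonlocal integrable equations come from imposing a reflection on a coupled system. The basic example is the AKNS system
\begin{equation}
a q_t=-\tfrac12 q_{xx}+q^2r,\qquad a r_t=\tfrac12 r_{xx}-qr^2 . \label{akns}
\end{equation}
Ablowitz and Musslimani \cite{AM1,AM2} reduced it by $r(t,x)=k\bar q(\epsilon_1t,\epsilon_2x)$ and by $r(t,x)=kq(-t,\epsilon_2x)$, where $\epsilon_1^2=\epsilon_2^2=1$. Later they added shifts \cite{AM3}. G\"urses \cite{G} (see also \cite{GP}) carried the first reduction over to the super AKNS system \cite{GO,K}. He obtained three nonlocal super NLS and three nonlocal super mKdV equations, each with one sign of $k$. The other sign and the second reduction were left without super extensions, and the equations were not solved.

Much more is known without fermions. The long time formula for the NLS equation is due to Zakharov and Manakov \cite{ZM}. Its \cite{I} related it to parabolic cylinder functions, and the method of Deift and Zhou \cite{DZ1,DZ2} made it rigorous. Dieng, McLaughlin and Miller \cite{DMM} gave a $\bar\partial$ proof. Rybalko and Shepelsky \cite{RS} showed that in the nonlocal NLS equation the decay exponent depends on the ray $x/t$. Masaki, Segata and Uriya \cite{MSU} recently studied small solutions of the unreduced system. With fermions, Makhankov, Myrzakulov and Pashaev \cite{MMP} built solutions of the local super NLS equation with two Grassmann generators. Kulish and Zeitlin \cite{KZ} treated the inverse problem of the super KdV equation with one generator. Schmitt \cite{S} showed, for a class of field equations, that the bosonic part decides global solvability. We know of no earlier long time formula for the super AKNS system, local or nonlocal.

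In this work we find the missing reductions and integrate the dispersive equations. Section 2 fixes the notation. Sections 3 and 4 give the reductions. Section 5 solves the initial value problem, with no restriction on the size of the fermions. In Section 6 we compute in closed form the Stokes matrices of a super version of Weber's equation. This is the main new step. Section 7 uses it to prove the long time formula (Theorem \ref{main}). The formula shows that the anomalous decay exponent of the fermion is half that of the boson, and that its amplitude mixes both odd reflection coefficients.

\section{Super AKNS System}

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the complex Grassmann algebra with generators $\chi_1,\dots,\chi_N$, with a submultiplicative norm. The body (degree zero part) of $f$ is $f^\circ$. Analytic functions of even elements are defined by their finite Taylor series about the body. The fields $q,r$ are even and $\ve,\beta$ are odd.

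We exchange the last two basis vectors in the Lax pair of \cite{G}. The spectral problem becomes
\begin{equation}
\Psi_x=(i\la h-Q)\Psi,\qquad h={\rm diag}(1,0,-1),\qquad
Q=\begin{pmatrix}0&\beta&r\\ \ve&0&-\beta\\ q&\ve&0\end{pmatrix}. \label{lax}
\end{equation}
Let
\[
W=\begin{pmatrix}A&\alpha&C\\ \rho&0&-\alpha\\ B&\rho&-A\end{pmatrix}=h+\sum_{j\ge1}W_j\,(i\la)^{-j}
\]
be the formal solution of $W_x=[i\la h-Q,W]$ with $A^2+BC+2\alpha\rho=1$. The last relation gives the $A_j$, and the other coefficients follow from
\begin{equation}
\begin{aligned}
\alpha_{j+1}&=\alpha_{j,x}-A_j\beta-C_j\ve+r\rho_j,& 2C_{j+1}&=C_{j,x}-2rA_j+2\alpha_j\beta,\\
-\rho_{j+1}&=\rho_{j,x}+A_j\ve-B_j\beta+q\alpha_j,& -2B_{j+1}&=B_{j,x}+2qA_j+2\ve\rho_j .
\end{aligned}\label{rec}
\end{equation}
The compatibility of (\ref{lax}) with $a\Psi_t=(-1)^\ell\sum_{j=0}^\ell(i\la)^{\ell-j}W_j\Psi$ is the $\ell$-th flow
\begin{equation}
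a\,(q,\ve,r,\beta)_t=(-1)^\ell\,(2B_{\ell+1},\ \rho_{\ell+1},\ -2C_{\ell+1},\ -\alpha_{\ell+1}). \label{flow}
\end{equation}
The cases $\ell=2$ and $\ell=3$ are the super NLS and super mKdV systems of \cite{G}.

All our matrices have odd entries in positions $12,21,23,32$ and even entries elsewhere. For them
\[
g^\sharp=\begin{pmatrix}g_{33}&g_{23}&-g_{13}\\-g_{32}&g_{22}&g_{12}\\-g_{31}&-g_{21}&g_{11}\end{pmatrix}
\]
satisfies $(gg')^\sharp=g'^\sharp g^\sharp$. Let $G=OSp(1|2)$ be the group of matrices with $g^\sharp g=I$ and $g_{22}^\circ=1$. Its Lie algebra consists of the matrices $X=-X^\sharp$, which are those of the form of $W$. For columns of parity (even, odd, even) put
\[
\langle g,f\rangle=g_3f_1+g_2f_2-g_1f_3 .
\]
This pairing is constant on solutions of any system $y'=Xy$ with $X=-X^\sharp$.

\begin{Le}\label{col}
If $\langle g,f\rangle=1$, there is exactly one element $(f|g)$ of $G$ with first column $f$ and third column $g$. Its middle column is
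\[
(g_1f_2-f_1g_2,\ 1-f_2g_2,\ g_3f_2-f_3g_2)^T.
\]
\end{Le}
\pf For $Y\in G$ the entries $22$, $12$ and $32$ of $YY^\sharp=I$ force this column. With it, multiplication gives $Y^\sharp Y=I$. \eop

Hence $(f|g)$ solves any system $y'=Xy$ that $f$ and $g$ solve. The elements of $G$ with first column $e_1$, or third column $e_3$, are respectively
\[
U(R,\eta)=\begin{pmatrix}1&\eta&R\\0&1&-\eta\\0&0&1\end{pmatrix},\qquad
L(P,\xi)=\begin{pmatrix}1&0&0\\ \xi&1&0\\P&\xi&1\end{pmatrix}.
\]
They are inverted by changing the signs of the arguments. We write $c^h={\rm diag}(c,1,c^{-1})$ and
\begin{equation}
V=L(P,\xi)^{-1}U(R,\eta),\qquad \Delta=V_{33}=1-PR+\xi\eta . \label{V}
\end{equation}
If $\Delta^\circ\ne0$, comparison of the third rows and columns gives
\begin{equation}
V=T_4T_1^{-1}=T_3\,\Delta^{-h}\,T_2^{-1}, \label{fac}
\end{equation}
where
\begin{align*}
T_1&=U(R,\eta)^{-1},& T_2&=L\big(P/\Delta,\,(\xi+P\eta)/\Delta\big),\\
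T_4&=L(P,\xi)^{-1},& T_3&=U\big(R/\Delta,\,(\eta+R\xi)/\Delta\big).
\end{align*}

\section{Nonlocal Super NLS System}

For $\ell=2$ the flow (\ref{flow}) reads
\begin{align}
aq_t&=-\tfrac12q_{xx}+q^2r+2\ve_x\ve+2q\beta\ve, \label{n1}\\
ar_t&=\tfrac12r_{xx}-qr^2+2\beta_x\beta-2r\beta\ve, \label{n2}\\
a\ve_t&=-\ve_{xx}+q\beta_x+\tfrac12q_x\beta+\tfrac12qr\ve, \label{n3}\\
a\beta_t&=\beta_{xx}-r\ve_x-\tfrac12r_x\ve-\tfrac12qr\beta. \label{n4}
\end{align}
Let $\tau$ be a linear or antilinear map of $\Lambda$ that preserves parity and satisfies $\tau(fg)=\tau(g)\tau(f)$. We assume $\tau^2=1$ on $\Lambda_0$ and $\tau^2=\kappa=\pm1$ on $\Lambda_1$. All four types occur:
\begin{itemize}
\item Berezin conjugation is antilinear and fixes the generators ($\kappa=1$).
\item Graded conjugation \cite{RiS}, for even $N$, is antilinear and sends $\chi_{2j-1}\mapsto\chi_{2j}\mapsto-\chi_{2j-1}$ ($\kappa=-1$).
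\item Reversal is linear and fixes the generators ($\kappa=1$).
\item The map equal to $1$ on $\Lambda_0$ and to $i$ on $\Lambda_1$ is linear ($\kappa=-1$).
\end{itemize}
Put $f^\tau(t,x)=\tau f(\epsilon_1t+t_0,\epsilon_2x+x_0)$, where a shift is allowed only in a reflected variable. We consider the reductions
\begin{equation}
r=k\,q^\tau,\qquad \beta=\mu\,\ve^\tau,\qquad k,\mu\in\mathbb C\setminus\{0\}. \label{red}
\end{equation}
We call (\ref{red}) consistent if $f\mapsto f^\tau$ turns the equations for $q,\ve$, term by term, into multiples of those for $r,\beta$.

\begin{thm}\label{rnls}
The reduction (\ref{red}) of (\ref{n1})--(\ref{n4}) is consistent if and only if $\epsilon_1\tau(a)=-a$ and
\begin{equation}
k=\epsilon_2\mu^2,\qquad \tau(\mu)=\kappa\mu . \label{cond}
\end{equation}
\end{thm}
\pf We have $(f_x)^\tau=\epsilon_2(f^\tau)_x$, $r^\tau=\tau(k)q$ and $\beta^\tau=\kappa\tau(\mu)\ve$. So (\ref{n1}) and (\ref{n3}) turn into
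\begin{align*}
\epsilon_1\tau(a)r_t&=-\tfrac12r_{xx}+\frac{\tau(k)}{k}qr^2-\frac{2\epsilon_2k}{\mu^2}\beta_x\beta+\frac{2\kappa\tau(\mu)}{\mu}r\beta\ve,\\
\epsilon_1\tau(a)\beta_t&=-\beta_{xx}+\frac{\epsilon_2\kappa\mu\tau(\mu)}{k}\big(r\ve_x+\tfrac12r_x\ve\big)+\frac{\tau(k)}{2k}qr\beta .
\end{align*}
Compare with (\ref{n2}) and (\ref{n4}), and note that (\ref{cond}) implies $\tau(k)=k$. \eop

The reduced equations are
\begin{equation}
\begin{aligned}
aq_t&=-\tfrac12q_{xx}+kq^2q^\tau+2\ve_x\ve+2\mu q\,\ve^\tau\ve,\\
a\ve_t&=-\ve_{xx}+\mu q(\ve^\tau)_x+\tfrac12\mu q_x\ve^\tau+\tfrac12kqq^\tau\ve .
\end{aligned}\label{snls}
\end{equation}
The nonlocal cases $(\epsilon_1,\epsilon_2)\ne(1,1)$ are the following.

\medskip\noindent
1. $\tau$ antilinear, $\kappa=1$. Then $\mu$ is real and $\epsilon_2k>0$. These are the T-, P- and PT-symmetric equations of \cite{G}.

\medskip\noindent
2. $\tau$ antilinear, $\kappa=-1$. Then $\mu$ is imaginary and $\epsilon_2k<0$. These are three new T-, P- and PT-symmetric equations, with the opposite sign of the cubic term.

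\medskip\noindent
3. $\tau$ linear, $\kappa=1$. Then $\epsilon_1=-1$, and $a,\mu$ are arbitrary. These are the new reverse time and reverse space-time super NLS equations.

\medskip\noindent
4. $\tau$ linear, $\kappa=-1$. There is no reduction. In particular the naive constraint $r=kq(-t,\pm x)$, $\beta=\mu\ve(-t,\pm x)$ is never consistent.

\medskip\noindent
Thus each of the reductions of (\ref{akns}) quoted in the introduction has a super extension. For the local equation, the sign restriction in case 1 was noted in \cite{MMP}.

\section{Nonlocal Super mKdV System}

The same reductions work for every flow. As in Mikhailov's approach \cite{M}, they are fixed points of a symmetry.

\begin{thm}\label{rall}
Assume (\ref{cond}) and $\epsilon_1\tau(a)=-(-\epsilon_2)^\ell a$. Then
\begin{equation}
(q,r,\ve,\beta)\mapsto(r^\tau/k,\ kq^\tau,\ \beta^\tau/\mu,\ \mu\ve^\tau) \label{sym}
\end{equation}
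is a symmetry of the $\ell$-th flow, its fixed points are given by (\ref{red}), and (\ref{red}) is consistent. For $\ell=3$ these conditions are also necessary for consistency.
\end{thm}
\pf The map (\ref{sym}) replaces $(A_j,B_j,C_j,\alpha_j,\rho_j)$ by
\[
(-\epsilon_2)^{j-1}\big(-\epsilon_2A_j^\tau,\ C_j^\tau/k,\ kB_j^\tau,\ \mu\rho_j^\tau,\ \alpha_j^\tau/\mu\big).
\]
Indeed, this holds for $j=0$. When $k=\epsilon_2\mu^2$ the substitution exchanges the two lines of (\ref{rec}) and preserves $A^2+BC+2\alpha\rho=1$, so it holds for all $j$. The condition on $a$ now makes (\ref{flow}) invariant. Since $\tau(\mu)=\kappa\mu$, the relations (\ref{red}) imply $q=r^\tau/k$ and $\ve=\beta^\tau/\mu$.

For $\ell=3$ the bosonic equations are
\begin{align*}
aq_t&=-\tfrac14q_{xxx}+\tfrac32qrq_x+3(\ve_x\ve)_x-3q\beta_x\ve+3q\beta\ve_x,\\
ar_t&=-\tfrac14r_{xxx}+\tfrac32qrr_x-3(\beta_x\beta)_x+3r\beta_x\ve-3r\beta\ve_x .
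\end{align*}
Apply $f\mapsto\epsilon_2kf^\tau$ to the first. The coefficients of $r_t$, $(\beta_x\beta)_x$ and $r\beta\ve_x$ give the three conditions. \eop

The reduced super mKdV equations are
\begin{align*}
aq_t&=-\tfrac14q_{xxx}+\tfrac32kqq^\tau q_x+3(\ve_x\ve)_x-3\mu q(\ve^\tau)_x\ve+3\mu q\,\ve^\tau\ve_x,\\
a\ve_t&=-\ve_{xxx}+\tfrac34k(qq^\tau)_x\ve+\tfrac32kqq^\tau\ve_x+\tfrac32\mu q_x(\ve^\tau)_x+\tfrac34\mu q_{xx}\ve^\tau ,
\end{align*}
provided that $\epsilon_1\epsilon_2\tau(a)=a$ and (\ref{cond}) holds. Case 1 above gives the three equations of \cite{G}. Case 2 gives three with the opposite sign of $k$. Case 3 gives one reverse space-time equation.

\section{Initial Value Problem}

From now on $a=(-i)^{\ell+1}$, so that the flow is dispersive. This means $a=i$ for super NLS and $a=1$ for super mKdV. Put $\theta=\la x+\la^\ell t$. A Schwartz solution is a solution that is a smooth function of $t$ with values in the Schwartz space in $x$. We follow the scheme of Beals and Coifman \cite{BC}.

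For a Schwartz potential let $\Psi^\pm=m^\pm e^{i\la xh}\in G$ solve (\ref{lax}) with $m^\pm\to I$ as $x\to\pm\infty$, and define $S(\la)$ by $\Psi^-=\Psi^+S$. Since $\Lambda$ is a Banach algebra, the usual Volterra estimates apply unchanged. The columns $m_1^+,m_3^-$ and the entry $S_{33}$ extend analytically to $\im\la>0$. Likewise $m_1^-,m_3^+,S_{11}$ extend to $\im\la<0$. They have expansions in $1/\la$ with the leading terms of the identity matrix, and the off-diagonal entries of $S$ are Schwartz functions. We assume that there are no solitons or spectral singularities:
\begin{equation}
S_{33}^\circ\ne0\ \text{ for }\im\la\ge0,\qquad S_{11}^\circ\ne0\ \text{ for }\im\la\le0. \tag{H}
\end{equation}
This condition involves only $q^\circ$ and $r^\circ$. The reflection coefficients of the initial data are the Schwartz functions
\[
P=\frac{S_{31}}{S_{11}},\qquad \xi=\frac{S_{21}}{S_{11}},\qquad R=\frac{S_{13}}{S_{33}},\qquad \eta=-\frac{S_{23}}{S_{33}} .
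\]
By Lemma \ref{col} the matrix
\[
M=(m_1^+\,|\,m_3^-/S_{33})\quad(\im\la>0),\qquad M=(m_1^-/S_{11}\,|\,m_3^+)\quad(\im\la<0)
\]
is analytic. At $t=0$ its boundary values are $M_+e^{i\la xh}=\Psi^+U(R,\eta)$ and $M_-e^{i\la xh}=\Psi^+L(P,\xi)$. It follows that $\Delta=1/(S_{11}S_{33})$. Along a Schwartz solution the Lax pair gives $S(t)=e^{i\la^\ell th}S(0)e^{-i\la^\ell th}$. Hence
\begin{equation}
M_+=M_-\,e^{i\theta h}Ve^{-i\theta h}\ \text{ on }\mathbb R,\qquad M=I+\frac{M_1}{\la}+O(\la^{-2}),\qquad Q=i[h,M_1]. \label{rh}
\end{equation}
If $M$ and $M'$ both solve this Riemann--Hilbert problem, then $M'M^\sharp$ has no jump and so equals $I$. Therefore the solution is unique and lies in $G$.

\begin{thm}\label{ivp}
Let Schwartz initial data satisfy (H), and let $J\ni0$ be an open interval. The $\ell$-th flow has a unique Schwartz solution on $J$ with these data in each of the following cases:

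(i) the bosonic flow with data $q^\circ,r^\circ$ has a Schwartz solution on $J$;

(ii) $\sup|P^\circ|\cdot\sup|R^\circ|<1$ and $J=\mathbb R$.

\noindent
Both (H) and (ii) hold if $\|q^\circ\|_{L^1}\|r^\circ\|_{L^1}\le1/4$ at $t=0$.
\end{thm}

The body of a solution solves the bosonic flow. So (i) says that a solution lives exactly as long as its body.

\medskip
\pf Uniqueness follows from (\ref{rh}). Let $\Pi$ be the Cauchy integral on $\mathbb R$, with boundary values $\Pi_+-\Pi_-=1$. Put
\[
X_+=e^{i\theta h}U(R,\eta)e^{-i\theta h}-I,\qquad X_-=I-e^{i\theta h}L(P,\xi)e^{-i\theta h},
\]
and let ${\cal C}f=\Pi_+(fX_-)+\Pi_-(fX_+)$ act on $L^2$ rows. The operator ${\cal C}^\circ$ built from the bodies preserves the Grassmann degree, and ${\cal C}-{\cal C}^\circ$ raises it. So if $1-{\cal C}^\circ$ is invertible, then $1-{\cal C}$ is inverted by a finite Neumann series. We have
\[
{\cal C}^\circ f=\big(-\Pi_+(f_3P^\circ e^{-2i\theta}),\ 0,\ \Pi_-(f_1R^\circ e^{2i\theta})\big).
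\]
In case (ii), $\|({\cal C}^\circ)^2\|<1$. In case (i) the bosonic solution supplies a bounded solution $M^\circ$ of the body of (\ref{rh}), with bounded inverse. Then, as in \cite{DZ2}, the equation $(1-{\cal C}^\circ)f=F$ has the unique solution
\[
f=\Big[F+\Pi_+\big(F\,((M_-^\circ)^{-1}-(M_+^\circ)^{-1})\big)M_+^\circ\Big](I+X_+^\circ)^{-1}.
\]

In both cases we can define $\phi$ by $(1-{\cal C})(\phi-I)={\cal C}I$, and
\[
M=I+\Pi\big(\phi(X_++X_-)\big)
\]
solves the Riemann--Hilbert problem. Differentiating the equation for $\phi$ shows that all derivatives of $\phi-I$ in $x,t,\la$ lie in $L^2$. So $M$ is smooth in $x,t$ and has a full expansion in $1/\la$.

The jump of $\Psi=Me^{i\theta h}$ does not depend on $x,t$. Hence $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are the polynomial parts of $i\la MhM^{-1}$ and $i\la^\ell MhM^{-1}$. The first is $i\la h-Q$ with $Q=i[h,M_1]$. The expansion of $MhM^{-1}$ satisfies the conditions that define $W$, the quadratic one because the supertrace of its square is $2$. So $Q$ solves (\ref{flow}). It has the given initial value, by uniqueness in (\ref{rh}).

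It remains to prove decay. For a Schwartz function $F$ and $j=1,2$, the functions $\Pi_\mp(Fe^{\pm ij\la x})$ are $O(x^{-\infty})$ in $L^2\cap L^\infty$ as $x\to+\infty$. Also $\|\Pi_\mp F\,\Pi_\pm\|\le\sup|\Pi_\mp F|$. Therefore $({\cal C}^\circ)^2\to0$, the operator $(1-{\cal C})^{-1}$ stays bounded, and $\phi-I$ decreases rapidly in $L^2$. So does
\[
M_1=-\frac1{2\pi i}\int\phi\,(X_++X_-)\,d\la .
\]
The same holds for all derivatives, locally uniformly in $t$.

For $x\to-\infty$ replace $M$ by $M\delta_\infty^h$, where $\delta_\infty=1/S_{33}$ above and $\delta_\infty=S_{11}$ below the real axis. This does not change $[h,M_1]$. By the second factorization in (\ref{fac}), the new jump is a product of unipotent factors in the opposite order. The same argument then applies.

Finally let $c=\|q^\circ\|_{L^1}\|r^\circ\|_{L^1}\le1/4$. The Volterra series give
\[
|S_{11}^\circ-1|,\ |S_{33}^\circ-1|\le e^c-1,\qquad \sup|S_{31}^\circ|\cdot\sup|S_{13}^\circ|\le ce^{2c}<(2-e^c)^2 .
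\]
This proves the last claim. \eop

Suppose that a reduction with $t_0=0$ is consistent for our value of $a$, that it holds at $t=0$, and that $\epsilon_1J=J$. Then it holds on all of $J$, by uniqueness and the symmetry (\ref{sym}). This covers the P-symmetric super NLS and the PT-symmetric super mKdV equations, with both signs of $k$. It also covers the equations of case 3, with the present value of $a$.

\section{Super Weber System}

In this section $P,R$ are even and $\xi,\eta$ are odd constants, with $\Delta^\circ\notin(-\infty,0]$. Put
\[
\nu=-\frac1{2\pi}\log\Delta,\qquad
b(n)=\int_0^1\frac{v^n\,dv}{1+v}=\frac12\Big[\psi\Big(1+\frac n2\Big)-\psi\Big(\frac{1+n}2\Big)\Big],
\]
where $\psi=\Gamma'/\Gamma$. Logarithms are principal, so $|\im\nu^\circ|<1/2$. Let $Q_*$ be the constant potential with entries
\begin{equation}
\begin{aligned}
q_*&=-\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,e^{\pi\nu/2}\,\Gamma(1+i\nu)\,P\Big(1+\frac{i e^{\pi\nu}}{2\pi}\,b(i\nu)\,\xi\eta\Big),\\
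r_*&=-\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,e^{\pi\nu/2}\,\Gamma(1-i\nu)\,R\Big(1-\frac{i e^{\pi\nu}}{2\pi}\,b(-i\nu)\,\xi\eta\Big),\\
\ve_*&=-\frac{e^{-i\pi/4}}{4\pi}\,2^{i\nu/2}e^{\pi\nu/4}\,\Gamma\Big(\frac{1+i\nu}2\Big)\big[\xi+e^{\pi\nu}(\xi+P\eta)\big],\\
\beta_*&=-\frac{e^{i\pi/4}}{4\pi}\,2^{-i\nu/2}e^{\pi\nu/4}\,\Gamma\Big(\frac{1-i\nu}2\Big)\big[\eta+e^{\pi\nu}(\eta+R\xi)\big].
\end{aligned}\label{star}
\end{equation}
Let $\Omega_j$ be the part of the $j$-th quadrant where $|\im\zeta|<|\re\zeta|$. Put $T=T_j$ in $\Omega_j$ and $T=I$ elsewhere, and put $\Theta=(\zeta^{-i\nu}e^{i\zeta^2/4})^h$.

\begin{thm}\label{weber}
The system
\begin{equation}
\frac{dY}{d\zeta}=\Big(\frac{i\zeta}2h-Q_*\Big)Y \label{web}
\end{equation}
has $G$-valued solutions $Y_\pm$ with $Y_+=Y_-V$ and the following property. If $Y=Y_\pm$ for $\pm\im\zeta>0$, then
\begin{equation}
Z:=YT\Theta^{-1}=I+\frac{Z_1}{\zeta}+O(\zeta^{-2}),\qquad \frac i2[h,Z_1]=Q_* , \label{Z}
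\end{equation}
uniformly in $\arg\zeta$ and locally uniformly in the parameters.
\end{thm}

\pf \textit{Step 1: two identities.} We have $PR=1-e^{-2\pi\nu}+\xi\eta$. Together with the reflection formula for $\Gamma$, this gives
\begin{equation}
\beta_*\ve_*=\frac{e^{\pi\nu}\big[(1+e^{\pi\nu})^2-(e^{2\pi\nu}-1)\big]}{8\pi(1+e^{\pi\nu})}\,\eta\xi=-\frac{e^{\pi\nu}}{4\pi}\,\xi\eta . \label{be}
\end{equation}
The reflection formula for $\psi$ gives $b(i\nu)-b(-i\nu)=i(\pi/\sinh\pi\nu-1/\nu)$. Hence
\begin{equation}
q_*r_*=\nu\Big(1-\frac{2\pi\beta_*\ve_*}{\sinh\pi\nu}\Big)\Big(1+2\beta_*\ve_*\Big(\frac{\pi}{\sinh\pi\nu}-\frac1\nu\Big)\Big)=\nu-2\beta_*\ve_* . \label{qr}
\end{equation}
The singularities at $\nu=0$ are removable.

\medskip\noindent
\textit{Step 2: a recessive solution.} Put $w=e^{i\pi/4}\zeta$, $\hat Q=e^{-i\pi/4}Q_*$, $s=\hat\beta\hat\ve$ and $n=-i\nu$. Then (\ref{web}) becomes $y'=(wh/2-\hat Q)y$. We have $\hat q\hat r=n-2s$ by (\ref{qr}), and $s\hat\beta=s\hat\ve=s^2=0$.

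We use these facts about the parabolic cylinder functions \cite[Ch.~12]{NIST}:
\begin{gather*}
D_{-c}'=\tfrac w2D_{-c}-D_{1-c}=-\tfrac w2D_{-c}-cD_{-c-1},\\
D_{-c}(w)=\frac{e^{-w^2/4}}{\Gamma(c)}\int_0^\infty u^{c-1}e^{-wu-u^2/2}du\qquad(\re c>0),\\
D_{-c}(w)D_{-c-1}(-w)+D_{-c-1}(w)D_{-c}(-w)=\sqrt{2\pi}/\Gamma(c+1).
\end{gather*}
Also $D_{-c}(w)\sim w^{-c}e^{-w^2/4}$ for $|\arg w|<3\pi/4$. For $c>0$ and $w\to+\infty$, we have $D_{-c}(-w)\sim\sqrt{2\pi}\,w^{c-1}e^{w^2/4}/\Gamma(c)$. The relative errors are $O(w^{-2})$.

Let $I_c(w)=\int_w^{+\infty}D_{-c}$. Integrating the recurrences gives $2D_{-n-1}-I_n=(n+1)I_{n+2}$. Using this, substitution shows that
\[
y^+(w)=\big(\hat r(D_{-n-1}+sp),\ \ \hat r\hat\ve I_{n+1}-\hat\beta I_n,\ \ D_{-n}+sm\big)^T
\]
is a solution, provided that
\begin{equation}
p'=\tfrac w2p-m-I_{n+1},\qquad m'=-\tfrac w2m-np+(n+1)I_{n+2}. \label{pm}
\end{equation}

First let $n$ be complex, and put $e=w^{-n}e^{-w^2/4}$. One homogeneous solution of (\ref{pm}) is $(D_{-n-1},D_{-n})$. In each closed quadrant $0\le\pm\arg w\le\pi/2$ there is a second one, of size $(1,O(w^{-1}))/e$, built from $D_n(\mp iw)$. The forcing term is $(O(w^{-2}),O(w^{-3}))\,e$. In the variation of constants formula the two coefficients therefore have derivatives $O(w^{-3})$ and $O(w^{-2})e^2$. Integrating from $+\infty$ gives a solution with $p,m=O(w^{-2})e$ in each quadrant.

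The two solutions agree, because a homogeneous solution that is $o(e)$ on the positive axis vanishes. They are entire in $n$, and by Cauchy's estimates the bounds persist for $n\in\Lambda_0$. Thus
\begin{equation}
y^+=w^{-n}e^{-w^2/4}\big[(\hat r/w,\ -2\hat\beta/w,\ 1)^T+O(w^{-2})\big],\qquad\re w\ge0. \label{ya}
\end{equation}
Replacing $(w,\hat Q)$ by $(-w,-\hat Q)$ in $y^+$ gives another solution $y^-$ of the same system.

\medskip\noindent
\textit{Step 3: the Stokes matrices.} Put $g^{(4)}=e^{i\pi n/4}y^+$ and $g^{(2)}=e^{-3\pi in/4}y^-$. By (\ref{ya}) both have the form
\[
\zeta^{i\nu}e^{-i\zeta^2/4}\big[(-ir_*/\zeta,\ 2i\beta_*/\zeta,\ 1)^T+O(\zeta^{-2})\big],
\]
for $-3\pi/4\le\arg\zeta\le\pi/4$ and $\pi/4\le\arg\zeta\le5\pi/4$ respectively.

Let a bar denote Berezin conjugation. The map
\begin{equation}
y(\zeta)\mapsto(\bar y_3,-\bar y_2,\bar y_1)^T(\bar\zeta) \label{bar}
\end{equation}
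takes solutions for the potential $(\bar r_*,\bar q_*,\bar\beta_*,\bar\ve_*)$ to solutions for $(q_*,r_*,\ve_*,\beta_*)$. From $g^{(4)}$ and $g^{(2)}$ it produces solutions $f^{(1)}$ and $f^{(3)}$ of the form
\[
\zeta^{-i\nu}e^{i\zeta^2/4}\big[(1,\ 2i\ve_*/\zeta,\ iq_*/\zeta)^T+O(\zeta^{-2})\big],
\]
for $-\pi/4\le\arg\zeta\le3\pi/4$ and $-5\pi/4\le\arg\zeta\le-\pi/4$ respectively.

The asymptotics show that the pairings needed in Lemma \ref{col} equal $1$. So we can define
\[
Y_+=(f^{(1)}|g^{(2)}),\qquad Y_0=(f^{(1)}|g^{(4)}),\qquad Y_-=(f^{(3)}|g^{(4)}).
\]
Then $Y_+=Y_0U(R',\eta')$ and $Y_-=Y_0L(P',\xi')$ for some constants $R',\eta',P',\xi'$. The third column of the first relation gives
\begin{equation}
R'=\langle g^{(4)},g^{(2)}\rangle=e^{-\pi\nu/2}\langle y^+,y^-\rangle,\qquad \eta'=-\lim_{\zeta\to+\infty}g_2^{(2)} . \label{Re}
\end{equation}
Here we used that $f_2^{(1)},g_2^{(4)}\to0$ and $(Y_0)_{22}\to1$ on the positive axis, since $|\im\nu^\circ|<1/2$.

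\medskip\noindent
\textit{Step 4: $R'=R$.} Put $H(w)=m(w)D_{-n-1}(-w)+p(w)D_{-n}(-w)$. Then
\begin{gather*}
\langle y^+,y^-\rangle=-\hat r\Big(\frac{\sqrt{2\pi}}{\Gamma(n+1)}+s\,{\cal B}\Big),\\
{\cal B}=H(w)+H(-w)+I_n(w)I_{n+1}(-w)+I_{n+1}(w)I_n(-w).
\end{gather*}
The quantity ${\cal B}$ does not depend on $w$ and is entire in $n$. So it is enough to compute it for real $n>0$.

As $w\to+\infty$ all terms of ${\cal B}$ except $H(-w)$ tend to zero. Hence ${\cal B}=-\int_{\mathbb R}H'$. By (\ref{pm}), $-H'$ is the value at $\varrho=0$ of
\[
I_{n+1}(w+\varrho)D_{-n}(-w)-(n+1)I_{n+2}(w+\varrho)D_{-n-1}(-w).
\]
This function is $O(w^{-2})$ uniformly for $0\le\varrho\le1$, because the leading terms cancel at $-\infty$. So we may integrate it for $\varrho>0$ and let $\varrho\to0$.

For $c,\varrho>0$ insert the integral representations and do the Gaussian integral in $w$:
\begin{align*}
\int_{\mathbb R}D_{-c-1}(w+\varrho)D_{-c}(-w)\,dw
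&=\frac{\sqrt{2\pi}\,e^{-\varrho^2/8}}{\Gamma(c)\Gamma(c+1)}\int_0^\infty\!\!\int_0^\infty u^{c-1}v^ce^{-uv-\varrho(u+v)/2}du\,dv\\
&=\frac{\sqrt{2\pi}}{\Gamma(c+1)}\,\frac\varrho2\int_0^\infty\Big(\frac x{1+x}\Big)^ce^{-\varrho^2(1+2x)/8}dx ,
\end{align*}
where $v=\varrho x/2$. Integrating over $(\varrho,\infty)$ gives
\[
\int_{\mathbb R}I_{c+1}(w+\varrho)D_{-c}(-w)\,dw=\frac{\sqrt{2\pi}}{\Gamma(c+1)}\int_0^\infty\Big(\frac x{1+x}\Big)^c\,\frac{2e^{-\varrho^2(1+2x)/8}}{1+2x}\,dx .
\]
Take $c=n$ and $c=n+1$, subtract, and let $\varrho\to0$. The result is
\[
{\cal B}=\frac{\sqrt{2\pi}}{\Gamma(n+1)}\int_0^\infty\Big(\frac x{1+x}\Big)^n\frac{2\,dx}{(1+x)(1+2x)}=\frac{2\sqrt{2\pi}\,b(n)}{\Gamma(n+1)} .
\]
Therefore
\[
R'=-\frac{\sqrt{2\pi}\,e^{-i\pi/4}e^{-\pi\nu/2}}{\Gamma(1-i\nu)}\,r_*\big(1-2i\beta_*\ve_*\,b(-i\nu)\big),
\]
which equals $R$ by (\ref{star}) and (\ref{be}).

\medskip\noindent
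\textit{Step 5: $\eta'=\eta$.} We have $y_2^-=\hat r\hat\ve I_{n+1}(-w)+\hat\beta I_n(-w)$. For $-1<\re c<2$ and $\zeta\to+\infty$, the function $I_c(-w)$ tends to the improper integral ${\cal I}(c)$ of $D_{-c}$ over the line $e^{i\pi/4}\mathbb R$. The convergence is locally uniform in $c$.

For $\sigma>1/4$ the integral representation and the duplication formula give
\[
\int_{\mathbb R}e^{-\sigma w^2}D_{-c}(w)\,dw=\frac{2\pi\,2^{-c/2}}{\Gamma(\frac{1+c}2)}\,(4\sigma+1)^{(c-1)/2}(4\sigma-1)^{-c/2},
\]
first for $\re c>0$ and then for all $c$. For large $|\sigma|$ rotate the line to $e^{i\pi/4}\mathbb R$ and $\sigma$ to $-i|\sigma|$. On this line $D_{-c}$ grows at most like a power, so the formula extends to all $|\sigma|>0$. Letting $|\sigma|\to0$ gives
\[
{\cal I}(c)=2\pi\,2^{-c/2}e^{i\pi c/2}\big/\,\Gamma\big(\tfrac{1+c}2\big).
\]
By (\ref{Re}),
\[
\eta'=-2\pi\,2^{i\nu/2}e^{-\pi\nu/4}\Big[\frac{e^{-i\pi/4}\beta_*}{\Gamma(\frac{1-i\nu}2)}+\frac{r_*\ve_*}{\sqrt2\,\Gamma(1-\frac{i\nu}2)}\Big].
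\]
Insert (\ref{star}), and use the duplication and reflection formulas and $PR\eta=(1-e^{-2\pi\nu})\eta$. The two terms become
\[
\tfrac12\big[(1+e^{\pi\nu})\eta+e^{\pi\nu}R\xi\big]\qquad\text{and}\qquad-\tfrac12\big[(e^{\pi\nu}-1)\eta+e^{\pi\nu}R\xi\big].
\]
Their sum is $\eta$.

\medskip\noindent
\textit{Step 6: conclusion.} The conjugate potential in Step 3 is given by (\ref{star}) with $(P,R,\xi,\eta)$ replaced by $(\bar R,\bar P,\bar\eta,\bar\xi)$. So (\ref{bar}) and Steps 4 and 5 give $P'=P$ and $\xi'=\xi$. Hence $Y_+=Y_-V$. By (\ref{fac}),
\[
Y_+T_1=Y_-T_4=Y_0,\qquad Y_+T_2=(\Delta^{-1}f^{(3)}\,|\,g^{(2)}),\qquad Y_-T_3=(f^{(3)}\,|\,\Delta^{-1}g^{(2)}).
\]
The factors $\Delta^{-1}=e^{2\pi\nu}$ convert the powers of $\zeta$ to the principal branch. So the first and third columns of $Z$ satisfy (\ref{Z}) in every sector. Lemma \ref{col} gives the middle column. \eop

\section{Long Time Behavior}

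We now take $\ell=2$ and $a=i$. Define $\Delta(\la)$, $\nu(\la)$ and $Q_*(\la)$ from the reflection coefficients of the initial data by (\ref{V}) and (\ref{star}). Put
\[
\la_0=-\frac x{2t},\qquad
\omega=\exp i\Big[-\frac{x^2}{4t}+\frac{\nu(\la_0)}2\log4t+\int_{-\infty}^{\la_0}\log(\la_0-y)\,\nu'(y)\,dy\Big].
\]

\begin{thm}\label{main}
Consider a Schwartz solution of (\ref{n1})--(\ref{n4}) with $a=i$ for $t\ge0$. Assume (H), and assume $1-P^\circ R^\circ\notin(-\infty,0]$ on $\mathbb R$. Let $\sup|\im\nu^\circ|<\gamma<1/2$. Then, as $t\to+\infty$, uniformly in $x\in\mathbb R$,
\begin{align*}
q&=\frac{\omega^{-2}}{\sqrt t}\big[q_*(\la_0)+O(t^{\gamma-1/2})\big],&
r&=\frac{\omega^{2}}{\sqrt t}\big[r_*(\la_0)+O(t^{\gamma-1/2})\big],\\
\ve&=\frac{\omega^{-1}}{\sqrt t}\big[\ve_*(\la_0)+O(t^{\gamma-1/2})\big],&
\beta&=\frac{\omega}{\sqrt t}\big[\beta_*(\la_0)+O(t^{\gamma-1/2})\big].
\end{align*}
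\end{thm}

\pf We use the nonanalytic extension of \cite{DMM}, with Theorem \ref{weber} as the model. Conjugating the error by $\omega^h$ will remove the powers of $t$ that come from $\im\nu^\circ$.

Write $z=\la-\la_0=u+iv$, $\zeta=2\sqrt t\,z$ and $\nu_0=\nu(\la_0)$. Take $Y,T,\Theta,Z$ with the parameters frozen at $\la_0$. These parameters stay in a compact subset of the admissible set. Below, $t\ge1$ and the constants $C$ do not depend on $x,t$.

\medskip\noindent
\textit{The scalar factors.} Put
\[
\delta=\exp\Big(i\int_{-\infty}^{\la_0}\frac{\nu(y)\,dy}{y-\la}\Big),\qquad
d=\exp\Big(-i\int_{-\infty}^{\la_0}\log\Big(1+\frac z{\la_0-y}\Big)\nu'(y)\,dy\Big).
\]
Integration by parts gives
\begin{equation}
e^{i\theta}d=\delta\,\omega\,\zeta^{-i\nu_0}e^{i\zeta^2/4}. \label{dd}
\end{equation}
On $(-\infty,\la_0)$ we have $d_+=d_-\Delta/\Delta(\la_0)$.

The function $\nu$ is Schwartz. So the integral in $\omega$ is bounded, and $\delta^{\pm1}$ is bounded for $|z|\ge1$. Together with the definition of $d$ and (\ref{dd}), this gives
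\begin{equation}
\begin{aligned}
\|d^{\pm1}-1\|&\le C|z|\,(1+|\log|z||)&&\text{for }|z|\le1,\\
\|(\zeta^{i\nu_0}d)^{\pm1}\|&\le Ct^{\gamma/2}&&\text{for }|z|\ge1,\\
\|\zeta^{\pm i\nu_0}\|&\le C|\zeta|^\gamma&&\text{for }|\zeta|\ge1 .
\end{aligned}\label{db}
\end{equation}
The logarithms produced by the nilpotent part of $\nu_0$ are absorbed because $\gamma>\sup|\im\nu^\circ|$.

\medskip\noindent
\textit{The error function.} For $z\in\Omega_j$ put
\[
{\cal T}=T_j(\la_0)+\cos(2\arg z)\,\big[d^{-h}T_j(\re\la)\,d^h-T_j(\la_0)\big],
\]
and put ${\cal T}=I$ elsewhere. Define
\begin{equation}
E=\omega^{-h}Me^{i\theta h}d^h\,{\cal T}\,(YT)^{-1}=\omega^{-h}M\delta^h\omega^h\,(\Theta{\cal T}\Theta^{-1})\,Z^{-1}. \label{E}
\end{equation}
The two forms agree by (\ref{dd}).

On the diagonals ${\cal T}=T$, so $E$ has no jump there. By (\ref{rh}) and (\ref{fac}), the matrices $Me^{i\theta h}d^h{\cal T}$ and $YT$ both have no jump for $z>0$. For $z<0$ both have the jump $\Delta(\la_0)^{-h}$. Hence $E$ is continuous in the plane.

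In each $\Omega_j$ an off-diagonal entry of ${\cal T}$ has the form
\[
F=f(\la_0)+\cos(2\arg z)\big[f(\re\la)\,d^{-l}-f(\la_0)\big],\qquad l\in\{\pm1,\pm2\},
\]
with $f$ Schwartz. Conjugation by $\Theta$ multiplies it by $\zeta^{-il\nu_0}e^{il\zeta^2/4}$. The triangular forms of the $T_j$ are such that $|e^{il\zeta^2/4}|=e^{-2|l|t|uv|}$.

Since $1-\cos(2\arg z)\le C|uv|^2/|z|^4$ in $\Omega_j$, it follows from (\ref{db}) that $\Theta{\cal T}\Theta^{-1}\to I$ as $z\to\infty$. So, for fixed $x$ and $t$, $E$ is bounded and tends to $I$. Moreover
\[
\bar\partial E=EK,\qquad K=YT\,({\cal T}^{-1}\bar\partial{\cal T})\,(YT)^{-1},
\]
and $K$ vanishes outside the sectors $\Omega_j$.

\medskip\noindent
\textit{Estimate of $K$.} The matrices $(YT)^{\pm1}$ are bounded for $|\zeta|\le1$, and $YT=Z\Theta$ with $Z^{\pm1}$ bounded for $|\zeta|\ge1$. For $|z|\le1$, (\ref{db}) shows that $F$ is bounded and $\|\bar\partial F\|\le C|z|^{-\gamma}$. Hence
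\[
\|K\|\le C|z|^{-\gamma}(1+|\zeta|)^{2\gamma}e^{-2t|uv|}\qquad(|z|\le1).
\]
For $|z|\ge1$, (\ref{db}) gives
\[
\|\zeta^{-il\nu_0}F\|\le C|\zeta|^{|l|\gamma},\qquad
\|\zeta^{-il\nu_0}\bar\partial F\|\le Ct^{|l|\gamma/2}\big(\|f'(\re\la)\|+|z|^{|l|\gamma-1}\big).
\]
The only nonlinear term in ${\cal T}^{-1}\bar\partial{\cal T}$ is a product $F\,\bar\partial F$ with $|l|=1$. So, for some fixed $g\in L^1\cap L^\infty$,
\[
\|K\|\le Ct^\gamma\big(|z|^\gamma g(\re\la)+|z|^{2\gamma-1}\big)e^{-2t|uv|}\qquad(|z|\ge1).
\]
In the sectors $|u|\le|z|\le\sqrt2|u|$, and the integral of the exponential over $v$ is at most $C\min(|u|,1/(t|u|))$. For $1\le p<1/\gamma$ we obtain
\begin{align*}
\|K\|_{L^p}^p\le{}&C\int_0^{t^{-1/2}}u^{1-\gamma p}du+Ct^{\gamma p-1}\int_0^1u^{\gamma p-1}du\\
&+Ct^{\gamma p-1}\int_{|u|\ge1/2}\big(|u|^{\gamma p-1}g(\la_0+u)^p+|u|^{(2\gamma-1)p-1}\big)du .
\end{align*}
Therefore
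\begin{equation}
\|K\|_{L^p}\le Ct^{\gamma-1/p},\qquad 1\le p<1/\gamma. \label{K}
\end{equation}

\medskip\noindent
\textit{End of the proof.} By Liouville's theorem,
\[
E(\la)=I-\frac1\pi\iint\frac{E(\la')K(\la')}{\la'-\la}\,dA(\la').
\]
Fix $p$ with $2<p<1/\gamma$. By H\"older's inequality the integral is at most $C\|E\|_\infty(\|K\|_{L^1}+\|K\|_{L^p})$. So (\ref{K}) gives $\|E\|_\infty\le C$ for large $t$.

Let $\la\to\infty$ along the line $u=0$. On the support of $K$ the ratio $|z|/|\la'-\la|$ is bounded. Dominated convergence and (\ref{K}) with $p=1$ give
\[
E=I+E_1/\la+o(1/\la),\qquad E_1=\frac1\pi\iint EK\,dA=O(t^{\gamma-1}).
\]
On this line (\ref{E}) reads $M=\omega^hEZ\,\omega^{-h}\delta^{-h}$. The diagonal factor $\delta^{-h}$ does not contribute to $[h,M_1]$. So by (\ref{rh}) and (\ref{Z}),
\[
Q=\omega^h\,i\Big[h,\ \frac{Z_1}{2\sqrt t}+E_1\Big]\omega^{-h}=\omega^h\Big(\frac{Q_*(\la_0)}{\sqrt t}+O(t^{\gamma-1})\Big)\omega^{-h}.
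\]
This is the assertion. \eop

\begin{cor}
Consider the P-symmetric, reverse time or reverse space-time equation (\ref{snls}) with $a=i$ and $t_0=0$. Let $q,\ve$ be Schwartz initial data with $|k|\,\|q^\circ\|_{L^1}^2\le1/4$. The data $\ve$ and $q-q^\circ$ may be arbitrarily large. Then there is a unique global Schwartz solution, and it obeys Theorem \ref{main} with some $\gamma<1/4$.
\end{cor}
\pf Apply Theorem \ref{ivp} and the remark after it. Since $\sup|P^\circ R^\circ|<1$, we have $\sup|\im\nu^\circ|<1/4$. \eop

Without fermions and nilpotent parts, Theorem \ref{main} has the leading terms found in \cite{ZM,RS}. With them it has three new features.

\medskip\noindent
1. On a ray, $q^\circ$ is of order $t^{-1/2+\im\nu^\circ}$ and the degree one part of $\ve$ is of order $t^{-1/2+\im\nu^\circ/2}$. These orders are exact when the corresponding parts of $q_*$ and $\ve_*$ do not vanish. In the P-symmetric case $\nu^\circ$ is in general not real \cite{RS}. The fermion then has half the anomalous exponent of the boson.

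\medskip\noindent
2. The amplitude $\ve_*$ depends on both $\xi$ and $\eta$. The bosonic radiation mixes them through the term $P\eta$.

\medskip\noindent
3. The fermions act back on the boson through $\xi\eta$, which enters both $\nu$ and the digamma term of $q_*$. In the leading terms, the degree $2j$ part of $q$ and the degree $2j+1$ part of $\ve$ carry polynomials in $\log t$ of degree at most $j$.

\section{Conclusion}

We found all consistent reductions of the form (\ref{red}) of the super NLS and super mKdV systems, and extended them to the whole hierarchy. The graded conjugation and the reversal give nine nonlocal equations beyond the six of \cite{G}. For soliton-free Schwartz data, the dispersive equations have solutions that live exactly as long as their bodies. For the super NLS system and its reductions we obtained the long time behavior of all fields in closed form.

The T- and PT-symmetric super NLS equations have real $a$, and the T- and P-symmetric super mKdV equations have imaginary $a$. They are not dispersive, and Sections 5 and 7 do not apply to them. We have also not treated data with solitons, or the long time behavior of the super mKdV equations.

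\end{document}
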